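\documentclass[letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}
\title{Zoll deformations of the rolling balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

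\begin{abstract}
The flat $(2,3,5)$ distribution on $\bbS^2\times\bbS^3$, which describes two
rolling balls with radii in ratio $1\!:\!3$, is `Zoll': its abnormal curves are
closed and form a circle fibration. We show that it is not rigid with this
property. Its Zoll deformations depend on at least one arbitrary function of
five variables. They are obtained by moving the real points of the complex
adjoint variety of $G_2$ in such a way that the contact form stays real on
them, and then passing to a space of holomorphic discs. We also show that the
resulting distribution remembers these twistor data. It has exactly fourteen
independent `Hardy integrals,' and two of our distributions are isomorphic
precisely when their families of discs differ by a holomorphic or
antiholomorphic automorphism of the adjoint variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{What is a Zoll distribution?}
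Let one ball roll on another without slipping or twisting. The admissible
velocities form a rank two distribution on a five-dimensional configuration
space. The motions in which the balls roll along great circles are special:
they are the \emph{abnormal curves}, and the distribution alone determines
them, with no metric. When the radii are in ratio $1\!:\!3$, the distribution
has $G_2$ symmetry and its abnormal curves all close up together
\cite{BH,BM}. By analogy with surfaces all of whose geodesics are closed, we
call a distribution with this closing property \emph{Zoll}.

This paper answers the following question.
\begin{quote}
\emph{Can the $G_2$-symmetric distribution be deformed non-trivially through
Zoll distributions?}
\end{quote}
It can. We construct \emph{a Zoll deformation from every small section of a
real line bundle over a $5$-manifold} (Proposition~\ref{data} and
Theorem~\ref{exist}), and we determine \emph{exactly which of these
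deformations are isomorphic} (Theorem~\ref{equiv}). The only identifications
come from a finite-dimensional Lie group.

\subsection{Abnormal curves}\label{abn}
A rank two distribution $\cD$ on a $5$-manifold $M$ is a \emph{$(2,3,5)$
distribution} if, for a local frame $X_1,X_2$ of $\cD$, the fields
$$X_1,\quad X_2,\quad X_3=[X_1,X_2],\quad X_4=[X_1,X_3],\quad X_5=[X_2,X_3]$$
form a frame of $TM$. Put $\cD^2=\Span(X_1,X_2,X_3)$. Let $A\subset T^*M$ be
the rank two bundle annihilating $\cD^2$, and let $A^\times$ be the complement
of its zero section.

Write $y_i(\xi)=\xi(X_i)$ for $\xi\in T^*M$, and $\vec y_i$ for the
Hamiltonian vector field of $y_i$. Then $A=\{y_1=y_2=y_3=0\}$, and on $A$ we
have
$$\{y_1,y_2\}=0,\qquad \{y_1,y_3\}=y_4,\qquad \{y_2,y_3\}=y_5.$$
So the symplectic form of $T^*M$, restricted to $A^\times$, has a
one-dimensional kernel, spanned by
\begin{equation}\label{char}
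y_5\,\vec y_1-y_4\,\vec y_2 .
\end{equation}
A change of frame $a\in\mathbf{GL}(2,\bbR)$ multiplies this vector by
$(\det a)^2$, so the kernel is oriented. Its integral curves are the
\emph{abnormal extremals}, and their projections to $M$ are the \emph{abnormal
curves} \cite{AZ,BrH}. The kernel is invariant under scaling, and descends to
a line field on the $6$-manifold $\bbP(A)$.

\begin{definition}
A $(2,3,5)$ distribution is \emph{Zoll} if the leaves of this line field are
the fibres of a smooth circle bundle with total space $\bbP(A)$.
\end{definition}

In a Zoll deformation we ask that the circle bundle should vary continuously,
along with the distribution. This matters. Balls with any rational ratio of
radii have closed abnormal curves, but their lengths tend to infinity as the
ratio approaches $1\!:\!3$.

\subsection{The flat model and its double fibration}\label{flat}
Let $\g$ be the split real form of $\g_2$, let $G$ be its adjoint group, and
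let $\hat Z\subset\g_\bbC$ be the minimal nilpotent orbit. Its
projectivization $Z\subset\bbP(\g_\bbC)$ is the \emph{adjoint variety}, a
smooth $5$-fold contained in no hyperplane. It carries a holomorphic contact
form $\theta$ with values in $L=\cO(1)$, and $K_Z^{-1}=L^3$ \cite{Bea}. A point
$\hat z\in\hat Z$ over $z\in Z$ is a nonzero linear form on $L_z$. Thus
$$\lambda_{\hat z}=\hat z\circ\theta$$
defines a holomorphic $1$-form on $\hat Z$, homogeneous of degree one, and
$\der\lambda$ is symplectic.

Let $N=Z\cap\bbP(\g)$ be the set of real points, a compact connected
$5$-manifold. We use the following classical facts about the double fibration
$$N=G/P_2\;\longleftarrow\;G/(P_1\cap P_2)\;\longrightarrow\;G/P_1=Q,$$
for which see \cite{BH,BM,CS,LaM} and, in explicit coordinates, \cite{EN}.
\begin{itemize}
\item The real projective lines in $N$ are parametrized by the quadric $Q$ of
null lines in $\bbR^{3,4}$. The \emph{oriented} ones are parametrized by the
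space $M=\bbS^2\times\bbS^3$ of null rays.
\item The lines through $z\in N$ have their tangent directions on a
\emph{twisted cubic} in the projectivized contact hyperplane at $z$. In
particular, these directions span that hyperplane. The oriented lines through
$z$ form a circle in $M$.
\item The tangents to these circles span the $G$-invariant $(2,3,5)$
distribution $\cD_0$ on $M$. It is the lift of the rolling distribution for
the ratio $1\!:\!3$.
\item The infinitesimal symmetries of $\cD_0$ form the $14$-dimensional algebra
$\g$, and every isomorphism of the distribution between connected open subsets
of $Q$ extends to an element of $G$ \cite{Car,CS}.
\end{itemize}
A $(2,3,5)$ distribution is \emph{flat} if it is locally isomorphic to
$\cD_0$.

\subsection{Earlier work}
There is a Zoll deformation problem for each split simple Lie algebra of rank
two. For $A_2$ it concerns geodesics on the $2$-sphere. Guillemin \cite{Gu1}
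constructed Zoll metrics from arbitrary odd functions, and LeBrun and Mason
\cite{LM1} described Zoll projective structures by holomorphic discs with
boundary on a totally real surface in $\bbC\bbP^2$. For $B_2$ it concerns null
geodesics in compactified three-dimensional Minkowski space, the subject of
Guillemin's book \cite{Gu2}. Our question is the $G_2$ case. We have not found
it treated, or posed in this form, in the literature.

The method of holomorphic discs is due to LeBrun and Mason
\cite{LM1,LM2,LM3}. Our reality condition on $\theta$ is modelled on the
Lagrangian condition that they use in \cite{LM3}. The local duality between
$(2,3,5)$ distributions and cone structures on contact $5$-manifolds is studied
in \cite{IKTY,HT}. Its holomorphic form, in terms of lines on complex contact
manifolds, is due to Hwang and Li \cite{HL}, and Section~\ref{closed} is a
version of their correspondence for discs. What we add is the global
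construction, and the recovery of the twistor data from the distribution in
Sections~\ref{hardy} and~\ref{iso}.

Throughout, everything is smooth and convergence is in the $C^\infty$ topology,
unless we say otherwise.

\section{Twistor data - real contact submanifolds}

\subsection{Keeping the contact form real}
A $5$-dimensional submanifold $N'\subset Z$ is \emph{totally real} if each
tangent space $T_zN'$ spans $T_zZ$ over $\bbC$. In general $\theta$ maps
$T_zN'$ onto the whole complex line $L_z$. We want it to behave as it does on
$N$.

\begin{definition}
A compact totally real $5$-manifold $N'\subset Z$ is a \emph{real contact
submanifold} if $L'_z=\theta(T_zN')$ is a real line in $L_z$ for every
$z\in N'$.
\end{definition}

Given such an $N'$, let $\hat N'\subset\hat Z$ consist of the forms $\hat z$,
with $z\in N'$, that are real on $L'_z$. This is a $6$-dimensional totally real
cone on which $\lambda$ is real. The restriction of $\der\lambda$ to $\hat N'$
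is symplectic, because its complexification is. Hence $\ker\theta\cap TN'$ is a
contact distribution on $N'$. For $N'=N$ we write $L_\bbR$ instead of $L'$.

\subsection{One function of five variables}
The form $\im\der\lambda$ is a real symplectic form on $\hat Z$, so
$\ker(\im\lambda)$ descends to a contact distribution on the $11$-manifold
$\hat Z/\bbR^*$. If $N'$ is a real contact submanifold, then $\hat N'/\bbR^*$
is Legendrian.

Conversely, a Legendrian submanifold close to $\hat N/\bbR^*$ projects
diffeomorphically onto a totally real submanifold $N'\subset Z$. The Legendrian
condition says that $\hat z(\theta(T_zN'))\subset\bbR$, so $N'$ is a real
contact submanifold.

By the Legendrian neighbourhood theorem, a neighbourhood of
$\hat N/\bbR^*\cong N$ is contactomorphic to a neighbourhood of the zero
section in the bundle of $1$-jets of sections of $L_\bbR$. The nearby
Legendrian submanifolds are the graphs of the $1$-jets of small sections. We
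have proved the following.

\begin{proposition}\label{data}
The real contact submanifolds near $N$ are parametrized homeomorphically by a
neighbourhood of zero in $C^\infty(N,L_\bbR)$. The submanifold $N_f$ given by
a section $f$ agrees with $N$ over any open set on which $f$ vanishes.
\end{proposition}

\section{Holomorphic discs - a Zoll distribution on
\texorpdfstring{$\bbS^2\times\bbS^3$}{S2 x S3}}

\subsection{Partial indices}
We recall the linear theory \cite{Glo,Oh}. Let $E$ be a holomorphic vector
bundle of rank $r$ over a closed disc, with a totally real subbundle of rank
$r$ along the boundary. This pair is isomorphic to the restriction of
$$\cO(k_1)\oplus\dots\oplus\cO(k_r),$$
with its standard real structure, to one half of $\bbC\bbP^1$. The integers
$k_i$ are the \emph{partial indices}. A holomorphic section with boundary
values in the given subbundle will be called \emph{real}. Such a section is an
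$r$-tuple of real polynomials of degrees at most $k_i$. The operator
$\bar\partial$, with this boundary condition, is onto exactly when all
$k_i\geq-1$. Under small perturbations $\sum k_i$ is constant, and the
condition that all $k_i\geq0$ persists.

\subsection{Deforming half-lines}
An oriented real line $m\in M$ bounds one half of its complexification. This
\emph{half-line} is a holomorphic disc with boundary on $N$.

The normal bundle of a line in $Z$ has rank $4$ and degree $3-2=1$. It is
generated by its sections, since $Z$ is homogeneous. Hence it is
$\cO(1)\oplus\cO^{\oplus3}$. So the normal bundle of a half-line has partial
indices $(1,0,0,0)$, its tangent bundle has index $2$, and $L$ has index $1$
on it.

It follows that the linearized Cauchy--Riemann operator is onto at every
half-line. Modulo reparametrizations its kernel has dimension $5$, and is
$T_mM$. Now let $N'$ be close to $N$. Choose a diffeomorphism of $Z$, close to
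the identity, that takes $N$ to $N'$, and pull back the complex structure. This
turns the change of boundary condition into a small perturbation of the
equation. Fix the parametrizations locally by requiring three boundary points
to lie on given transverse hypersurfaces. The implicit function theorem and
elliptic boundary regularity then apply in the usual way; see
\cite[Chapter~3 and Appendices~B, C]{MS} and \cite{LM2}. The local families
fit together by uniqueness. As $M$ is compact, we obtain the following.

\begin{proposition}\label{discs}
Every real contact submanifold $N'$ sufficiently close to $N$ bounds a smooth
family of distinct embedded holomorphic discs $\Delta_m$, $m\in M$, which
converges to the family of half-lines as $N'\to N$. The normal bundle $\nu$ of
$\Delta_m$ has partial indices $(1,0,0,0)$, and $T_mM$ is the space of real
sections of $\nu$. The pair $(L,L')$ has index $1$ on $\Delta_m$.
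\end{proposition}

\subsection{The distribution}
The summand $\cO(1)\subset\nu$ is canonical. We define
$$\cD'_m\subset T_mM$$
to be the plane of its real sections. Consider the double fibration
$$N'\xleftarrow{\ \ev\ }F=\{(m,z):z\in\partial\Delta_m\}
\xrightarrow{\ \pi\ }M.$$
The real sections of $\nu$ span its real fibre at every boundary point, so
$\ev$ is a submersion. It is a circle bundle for $N'=N$, and hence also for
nearby $N'$.

At $(m,z)$, the map $\pi_*$ takes the line $\ker\ev_*$ isomorphically to
$$\{V\in T_mM: V(z)=0\}\subset\cD'_m.$$
A nonzero real section of $\cO(1)$ has exactly one zero, which is simple and
lies on the boundary. So this correspondence identifies $F$ with $\bbP(\cD')$.
In particular $\cD'$ is smooth, equals $\cD_0$ for $N'=N$, and converges to
$\cD_0$ as $N'\to N$. The $(2,3,5)$ condition is open, so \emph{$\cD'$ is a
$(2,3,5)$ distribution}.

\subsection{The abnormal curves are closed}\label{closed}
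We now use the reality of $\theta$. Its pull-back to $\Delta_m$ is a real
section of $T^*\Delta_m\otimes L$, whose index is $-2+1=-1$. Therefore it
vanishes: \emph{the discs are tangent to the contact distribution}.

Consequently $\theta$ induces a map $\nu\to L$, and so a linear map
$$\theta_m:T_mM\longrightarrow W_m=\{\text{real sections of $L$ over }
\Delta_m\}\cong\bbR^2.$$
The image of $\theta_m$ has no common zero on $\partial\Delta_m$, because the
real sections span $\nu$ there. Thus $\theta_m$ is onto.

\begin{lemma}\label{kernel}
The kernel of $\theta_m$ is $(\cD')^2_m$.
\end{lemma}
\begin{proof}
Let $\mathcal K\subset TF$ be the preimage under $\ev_*$ of the contact
distribution of $N'$. A vector at $(m,z)$ projecting to $V\in T_mM$ lies in
$\mathcal K$ if and only if $\theta_m(V)$ vanishes at $z$.

Choose a local frame $X_1,X_2$ of $\cD'$ and an affine fibre coordinate $\zeta$
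on $F=\bbP(\cD')$, so that $\ker\ev_*$ is spanned by a field
$$Y=X_1+\zeta X_2+c\,\partial_\zeta .$$
Both $Y$ and $\partial_\zeta$ lie in $\mathcal K$. Since $\ev_*Y=0$, we have
$[Y,\mathcal K]\subset\mathcal K$. From
$[\partial_\zeta,Y]=X_2+c_\zeta\partial_\zeta$ we get $X_2\in\mathcal K$, and
then $X_1\in\mathcal K$. From $[Y,X_2]=X_3-(X_2c)\partial_\zeta$ we get
$X_3\in\mathcal K$. This holds for all $\zeta$, so $\theta_m$ annihilates
$X_1,X_2,X_3$. Its kernel has dimension $3$.
\end{proof}

So $W_m^*$ is the fibre $A'_m$ of the annihilator of $(\cD')^2$. As $L$ has
index $1$, evaluation of sections identifies
\begin{equation}\label{half}
\Delta_m\ \text{ with one half of }\ \bbP(A'_m\otimes\bbC),\qquad
\partial\Delta_m\ \text{ with }\ \bbP(A'_m),\qquad
L\ \text{ with }\ \cO(1).
\end{equation}
Explicitly, a pair $(m,\hat z)$, with $\hat z\in\hat N'$ lying over a point
$z\in\partial\Delta_m$, defines the covector
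$$V\longmapsto \hat z\big(\theta_m(V)(z)\big),$$
and every element of $A'^\times$ arises in this way from exactly one pair.
Forgetting $m$ gives a map
\begin{equation}\label{emap}
e':A'^\times\longrightarrow\hat N'\subset\g_\bbC .
\end{equation}
It commutes with multiplication by $\bbR^*$, and it is a circle bundle covering
$\ev$. By the formula for the covector, $e'^*\lambda$ is the restriction of the
Liouville form of $T^*M$. Since $\der\lambda$ is symplectic on $\hat N'$, the
kernel of $e'^*\der\lambda$ is the tangent line to the fibres of $e'$. Hence
\emph{the fibres of $e'$ are the abnormal extremals}.

Finally, $\pi$ is an injective immersion on each fibre of $\ev$, because
$F\subset M\times N'$. This completes the proof of our first theorem.

\begin{theorem}\label{exist}
There is a neighbourhood $\cU$ of $N$, in the space of real contact
submanifolds of $Z$, such that each $N'\in\cU$ defines a Zoll $(2,3,5)$
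distribution $\cD'$ on $\bbS^2\times\bbS^3$. Its abnormal curves are simple
closed curves, parametrized by $N'$. As $N'\to N$, the distribution and its
circle bundle converge to those of the flat model.
\end{theorem}

\section{Hardy integrals - recovering the twistor space}\label{hardy}

We have not yet excluded that every $\cD'$ is just $\cD_0$ in disguise. To do
so, we shall reconstruct the map \eqref{emap} from the distribution alone.

\subsection{Hardy integrals}
Let $\cD$ be a $(2,3,5)$ distribution whose bundle $A$ is oriented. A function
$s:A^\times\to\bbC$ with $s(c\xi)=c\,s(\xi)$ for all $c\in\bbR^*$ restricts to
a section of $\cO(1)$ over each circle $\bbP(A_m)$. The orientation selects one
of the two halves of $\bbP(A_m\otimes\bbC)$ bounded by this circle.

\begin{definition}
Such a function $s$ is a \emph{Hardy integral} if it is constant along abnormal
extremals and, for every $m$, extends holomorphically to the selected half of
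$\bbP(A_m\otimes\bbC)$. We write $\cH(\cD)$ for the complex vector space of
Hardy integrals.
\end{definition}

Choose a Euclidean metric on $A$, and let $\varphi$ be a positively oriented
angle on the unit circle of $A_m$. We fix conventions so that the extension
condition reads
\begin{equation}\label{modes}
s=\sum_{k\geq-1,\ k\ \mathrm{odd}}s_k\,e^{ik\varphi}
\qquad\text{on this circle.}
\end{equation}
Reversing the orientation replaces $\cH(\cD)$ by its complex conjugate.

For the distributions of Theorem~\ref{exist}, we orient $A'$ so that the
selected half is $\Delta_m$, as in \eqref{half}. A linear form $a$ on $\g_\bbC$
is a holomorphic section of $L$ over $Z$. So $a\circ e'$ is a Hardy integral.
If it vanishes, then $a$ vanishes on the totally real submanifold $N'$, hence
on $Z$, and so $a=0$. Thus \emph{the components of $e'$ are fourteen linearly
independent Hardy integrals}. We will show that they span $\cH(\cD')$.

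\subsection{The flat case}
For $N'=N$ we drop the primes. The map $e$ identifies $A_m$ linearly with the
$2$-plane in $\g$ whose projectivization is the line $m$.

\begin{lemma}\label{flatH}
The space $\cH(\cD_0)$ has dimension $14$.
\end{lemma}
\begin{proof}
A Hardy integral $s$ is constant on the fibres of $e$, so it descends to
$\hat N$. Each line occurs in $M$ with both of its orientations. Applying
\eqref{modes} to both leaves only the modes $k=\pm1$. Thus $s$ is linear on the
fibres of $A$, and so are its real and imaginary parts.

It remains to bound the space of real functions $s(\xi)=\xi(Y)$ that are
constant along abnormal extremals. Here $Y$ is a vector field, determined
modulo $\cD_0^2$. In a local frame write, modulo $\cD_0^2$,
$$[X_1,Y]\equiv a_1X_4+b_1X_5,\qquad [X_2,Y]\equiv a_2X_4+b_2X_5,\qquad
[X_3,Y]\equiv a_3X_4+b_3X_5.$$
By \eqref{char}, the condition on $s$ is
$$y_5(a_1y_4+b_1y_5)-y_4(a_2y_4+b_2y_5)=0,$$
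that is, $b_1=a_2=0$ and $a_1=b_2$. Then
$$\tilde Y=Y-a_1X_3+a_3X_1+b_3X_2$$
satisfies $[\tilde Y,\cD_0^2]\subset\cD_0^2$. It is the only representative of
$Y$ modulo $\cD_0^2$ with this property, so it is globally defined. Now
$\cD_0^2$ determines $\cD_0$, since $\Lambda^2\cD_0$ is the kernel of the
bracket $\Lambda^2\cD_0^2\to TM/\cD_0^2$. Therefore $\tilde Y$ is an
infinitesimal symmetry of $\cD_0$, and these form a space of dimension $14$.
\end{proof}

This argument is not available for $\cD'$, since we have no reason to expect
the boundary circles to come in oppositely oriented pairs. Instead we prove an
estimate that is stable under perturbation.

\subsection{Half a derivative}\label{setup}
Fix a maximal compact subgroup $K\subset G$, and a Hermitian norm on $\g_\bbC$
coming from a $K$-invariant inner product on $\g$. Give $A$ the metric
$|\xi|=|e(\xi)|$. Let $\Sigma\subset A$ be the unit circle bundle, and let
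$R=\partial_\varphi$. The manifold $\Sigma$ is a connected finite cover of
$G/(P_1\cap P_2)$, so $K$ acts transitively on it. Give $M$ a $K$-invariant
metric pulled back from $Q$, and give $\Sigma$ the measure
$\der\varphi\,\der m$. We write $\|\cdot\|$ for the norm of $L^2(\Sigma)$.

Let $N_n\to N$ be a sequence in $\cU$, with associated objects $\cD_n$, $A_n$
and $e_n$. For large $n$, orthogonal projection identifies $A_n$ with $A$ as an
oriented vector bundle. So we may regard Hardy integrals of $\cD_n$ as
functions on $\Sigma$ satisfying \eqref{modes}. On $\Sigma$ put
$$b_n=|e_n|,\qquad \rho_n=e_n/b_n .$$
Then $b_n\to1$, and $\rho_n$ is a circle bundle over the manifold $S_n$ of unit
vectors in $\hat N_n$. Each $u\in\cH(\cD_n)$ has the form
\begin{equation}\label{descend}
u=b_n\cdot(\sigma\circ\rho_n),\qquad \sigma\in C^\infty(S_n,\bbC).
\end{equation}
Let $C_n$ be the vector field along the fibres of $\rho_n$, oriented by
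\eqref{char}, whose projection to $M$ has length one. These fields converge to
the corresponding $K$-invariant field $C$ of the flat model.

Below, $c$ denotes constants that are independent of $u$, $t$ and large $n$.

\begin{lemma}\label{halfder}
For large $n$, all $u\in\cH(\cD_n)$ and $|t|\leq1$, we have
$$\|u\circ\exp(tR)-u\|+\|u\circ\exp(tC_n)-u\|\leq c\,|t|^{1/2}\|u\|.$$
\end{lemma}
\begin{proof}
The second term is at most $c|t|\,\|u\|$, because $u/b_n$ is constant along
$C_n$.

For the first term we construct a weight. For $x\in\Sigma$ put
$r(x)=(\rho_n)_*R_x$. The Liouville form vanishes on $R$, so $r(x)$ lies in the
contact hyperplane $H_p=\ker\lambda\subset T_pS_n$ at $p=\rho_n(x)$.
Disintegrate the measure $b_n^2\,\der\varphi\,\der m$ into smooth measures
$\mu_p$ on the fibres of $\rho_n$, relative to volume densities on $S_n$ that
converge as $n\to\infty$. Set
$$\beta_p=\int r\,\der\mu_p\in H_p,\qquad
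B_p=\int r\otimes r\,\der\mu_p\in H_p\otimes H_p .$$
In the flat model, reversing the orientation of lines preserves $\mu_p$ and
changes the sign of $r$. So there $\beta_p=0$. Also $B_p$ is positive definite,
because the twisted cubic spans $H_p$. Hence, for large $n$, the function
$$w(x)=1-\big\langle B_p^{-1}\beta_p,\;r(x)\big\rangle,\qquad p=\rho_n(x),$$
is defined, tends to $1$ as $n\to\infty$, and satisfies
$\int w\,r\,\der\mu_p=0$ for every $p$.

By \eqref{descend},
$\im(\bar u\,Ru)=b_n^2\,\im\big(\bar\sigma\,\der\sigma(r)\big)$. Integrating
first over the fibres of $\rho_n$ gives
\begin{equation}\label{zero}
\int_\Sigma w\,\im(\bar u\,Ru)\,\der\varphi\,\der m=0 .
\end{equation}
Put $v=w^{1/2}u$, with Fourier coefficients $v_k$ on the circle over $m$. Since
$\im(\bar v\,Rv)=w\,\im(\bar u\,Ru)$, equation \eqref{zero} says that
$$\int_M\sum_k k\,|v_k|^2\,\der m=0.$$
On the other hand, $u$ has no modes below $-1$, and the $l$-th Fourier
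coefficient of $w^{1/2}$ is at most $c(1+|l|)^{-3}$ in absolute value. By the
Cauchy--Schwarz inequality,
$$|v_k|\leq c\,|k|^{-2}\Big(\sum_j|u_j|^2\Big)^{1/2}\qquad\text{for }k<0.$$
Therefore
$$\int_M\sum_k|k|\,|v_k|^2\,\der m=2\int_M\sum_{k<0}|k|\,|v_k|^2\,\der m
\leq c\,\|u\|^2.$$
As $|e^{ikt}-1|^2\leq2|kt|$, we obtain
$\|v\circ\exp(tR)-v\|\leq c|t|^{1/2}\|u\|$. Multiplying by $w^{-1/2}$, which is
uniformly bounded in $C^1$, gives the same estimate for $u$.
\end{proof}

\subsection{Compactness}
Lemma~\ref{halfder} controls only two of the six directions in $\Sigma$.
Brackets supply the others, in the spirit of H\"ormander's theorem \cite{Hor}.

\begin{lemma}\label{compact}
Any sequence $u_n\in\cH(\cD_n)$ with $\|u_n\|=1$ has a subsequence that
converges in $L^2(\Sigma)$.
\end{lemma}
\begin{proof}
By \eqref{char}, the fields $R$, $C$ and $[R,C]$ span the preimage of $\cD_0$
in $T\Sigma$. So $R$ and $C$ are bracket generating.

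Fix $0<\delta<1$ and $x\in\Sigma$. The proof of Krener's theorem
\cite[Chapter~8]{AS} provides fields $Y_1,\dots,Y_6\in\{R,C\}$ and a point
$t^0\in(0,\delta)^6$ at which the map
$$t\longmapsto\Phi_t(x)=\exp(t_1Y_1)\circ\dots\circ\exp(t_6Y_6)(x)$$
has rank $6$. The group $K$ is transitive on $\Sigma$ and preserves $R$ and
$C$, so the same choice works for every $x$.

Define $\Phi^n_t$ in the same way, with $C_n$ in place of $C$. There is a small
closed ball in $(0,\delta)^6$, centred at $t^0$, on which
$t\mapsto\Phi^n_t(x)$ is an embedding for all $x$ and all large $n$, with
Jacobian bounded away from zero. Choose a smooth $\chi\geq0$ of integral one,
supported in the interior of this ball, and put
$$(T_nu)(x)=\int u\big(\Phi_t^n(x)\big)\,\chi(t)\,\der t .$$
Changing variables shows that $T_n$ has a smooth kernel, whose $C^1$ norm is
bounded independently of $n$. So the sequence $T_nu_n$ is precompact in $L^2$.

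The Jacobians of our flows are uniformly bounded for times at most $1$. Thus
Lemma~\ref{halfder} and the triangle inequality give
$\|T_nu_n-u_n\|\leq c\,\delta^{1/2}$ for large $n$, with $c$ independent of
$\delta$. Since $\delta$ is arbitrary, the sequence $u_n$ is totally bounded.
\end{proof}

\subsection{Exactly fourteen}
Suppose that there is a sequence $N_n\to N$ with $\dim\cH(\cD_n)>14$. Choose
$u_n\in\cH(\cD_n)$ of norm one and orthogonal to the components of $e_n$. By
Lemma~\ref{compact} we may assume that $u_n\to u$ in $L^2(\Sigma)$.

The limit has norm one and is orthogonal to the components of $e$. It satisfies
\eqref{modes} for almost every $m$. It is also invariant under the flow of $C$,
because $b_n\to1$ and the flows of $C_n$ converge. The last three properties
define a closed $K$-invariant subspace of $L^2(\Sigma)$. Convolving $u$ with a
smooth approximate identity on $K$, we obtain a nonzero \emph{smooth} element
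of this subspace. It is a Hardy integral of $\cD_0$ orthogonal to the
components of $e$, which contradicts Lemma~\ref{flatH}. We have established the
following.

\begin{proposition}\label{fourteen}
If $\cU$ is small enough, then for every $N'\in\cU$ the components of $e'$ form
a basis of $\cH(\cD')$.
\end{proposition}

\section{Equivalence of Zoll deformations}\label{iso}

From now on $\cU$ is as in Proposition~\ref{fourteen}. The holomorphic and
antiholomorphic automorphisms of $Z$ form a finite-dimensional Lie group, whose
identity component is $G_2(\bbC)$. We call the images of $N$ under this group
the \emph{split real forms} of $Z$.

\begin{theorem}\label{equiv}
Let $N',N''\in\cU$, with associated Zoll distributions $\cD',\cD''$.
\begin{enumerate}
\item Every isomorphism $(M,\cD')\to(M,\cD'')$ is induced by a holomorphic or
antiholomorphic automorphism of $Z$ that carries $N'$ onto $N''$, and the discs
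of the first family onto those of the second. Conversely, every such
automorphism induces an isomorphism.
\item The distribution $\cD'$ is flat if and only if $N'$ is a split real form
of $Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) An isomorphism $\phi$ lifts to a bundle isomorphism
$\hat\phi:A'\to A''$ that preserves abnormal extremals. As $M$ is connected,
$\hat\phi$ either preserves or reverses the orientation of all fibres. So
$\hat\phi^*$ maps $\cH(\cD'')$ isomorphically onto $\cH(\cD')$ or onto its
complex conjugate. By Proposition~\ref{fourteen},
\begin{equation}\label{T}
e''\circ\hat\phi=T\circ e'
\end{equation}
for an invertible linear or antilinear map $T$ of $\g_\bbC$. In particular
$T(\hat N')=\hat N''$.

A homogeneous polynomial that vanishes on the totally real submanifold $N'$
vanishes on $Z$. So $Z$ is the Zariski closure of $N'$, and likewise of $N''$.
Hence $T$ induces an automorphism of $Z$. By \eqref{half}, the discs are the
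holomorphic extensions of $e'$ and $e''$ to the selected halves. Such
extensions are unique, so \eqref{T} shows that $T$ takes $\Delta'_m$ to
$\Delta''_{\phi(m)}$.

Conversely, an automorphism as in the statement induces an isomorphism of the
two double fibrations, and these determine the distributions.

(2) Suppose that $\cD'$ is flat. Since $M$ is simply connected, local
isomorphisms with the model continue to a developing map $M\to Q$. Since $M$ is
compact, this local diffeomorphism is a covering, and hence the universal
covering. So $(M,\cD')\cong(M,\cD_0)$, and part (1) with $N''=N$ shows that
$N'$ is a split real form.

Conversely, let $N'$ be a split real form, and so the fixed set of an
antiholomorphic involution of $Z$. By Schwarz reflection, each $\Delta_m$
doubles to a rational curve. The degree of $L$ on this curve is its index on
$\Delta_m$, which is $1$. So the discs are half-lines for $N'$. They form an
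open subset of the space of all such half-lines, and $\cD'$ is flat.
\end{proof}

Split real forms are compact connected real analytic submanifolds. So one that
contains an open piece of $N$ is equal to $N$. Together with
Proposition~\ref{data}, this answers our question.

\begin{corollary}
The flat $(2,3,5)$ distribution on $\bbS^2\times\bbS^3$ is not rigid among Zoll
distributions. If $f\in C^\infty(N,L_\bbR)$ vanishes on a nonempty open set but
not identically, then the Zoll distribution defined by $N_{tf}$ is non-flat for
all small $t\neq0$, and converges to the flat one as $t\to0$.

More generally, a neighbourhood of zero in $C^\infty(N,L_\bbR)$ parametrizes
Zoll deformations, and the twistor data of each isomorphism class lie in a
single orbit of a finite-dimensional Lie group.
\end{corollary}

\section{Outlook}

\subsection{How many Zoll distributions are there?}
Locally, a general $(2,3,5)$ distribution is given by a Monge equation
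$z'=F(x,y,y',y'',z)$, that is, by one function of five variables. By
Theorem~\ref{equiv}, closing up all the abnormal curves still leaves room for
one function of five variables.

This is a construction with an exact description of its redundancy. It is
\emph{not} a classification: we do not claim that every Zoll deformation of
$\cD_0$ comes from discs. Proposition~\ref{fourteen} gives an intrinsic
necessary condition, namely the existence of fourteen independent Hardy
integrals. We have not decided whether this condition is sufficient, or whether
it is automatic.

\subsection{Large deformations}
The argument of Section~\ref{closed} applies to any family of discs with the
right partial indices whose distribution is of type $(2,3,5)$. Closeness to the
flat model was used to produce a compact family of this kind, and to count its
Hardy integrals. It would be interesting to know how far $N$ can be moved
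through real contact submanifolds before the family degenerates.

\end{document}
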